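\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\blk}{\par\addvspace{\topsep}\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\flow}{\mathit{flow}}
\newcommand{\inv}{\mathit{inv}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Can}{\mathit{Can}}
\newcommand{\EX}{\exists\!\bigcirc}
\newcommand{\EF}{\exists\Diamond}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Classification of Polyhedral Hybrid Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Which continuous dynamics can be added to timed automata without making
verification undecidable?
We answer this question for all dynamics given by compact convex polyhedra,
in every dimension, under rectangular guards and resets.
There are exactly four cases.
In the first three, a variable is reset whenever its dynamics changes.

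\medskip\noindent
{\sf STS1}
All rates are {\em fixed}.
As is well known, bisimilarity has finite index and the $\mu$-calculus is
decidable.
We show that every other choice makes {\sc Ctl} undecidable.

\medskip\noindent
{\sf STS2}
Some variables may in addition slow down and {\em pause}.
Similarity has finite index, whatever the dimension, and the negation-free
$\mu$-calculus is decidable.
Every choice beyond this one makes existential {\sc Ctl} undecidable.

\medskip\noindent
{\sf STS3}
Rates range over intervals, and variables may {\em share time}, as tasks share
a processor.
Trace equivalence has finite index, linear temporal logic is decidable, and
reachability is {\sc Pspace}-complete.
Thus decidability does not end at rectangular dynamics: it extends to coupled
constraints such as $|\dot x_1|+\cdots+|\dot x_n|\le 1$.

\medskip\noindent
{\sf General}
In every remaining case, reachability is undecidable.

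\medskip\noindent
It follows that for these classes of hybrid automata, each of the five
finite-quotient conditions of Henzinger, Majumdar, and Raskin is necessary, as
well as sufficient, for the decidability of the corresponding logic.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Henzinger, Majumdar, and Raskin~\cite{HMR} sort infinite-state systems into
five classes, {\sf STS1--5}, according to which state equivalence has finite
index.
Each class comes with a logic that can be model checked on its members, and
the principal examples are hybrid automata.
This leaves two questions.
Which kinds of hybrid automata lie in each class?
And if a finite quotient does not exist, is the logic really undecidable, or
has only one method failed?
So far both questions have been approached through examples.
In particular, the rectangular automata, whose variables evolve independently
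of each other, are regarded as the limit of decidability, because several
small extensions of them are undecidable~\cite{HKPV}.
We answer both questions for arbitrary compact polyhedral dynamics.
The limit lies beyond the rectangular automata, and it coincides at every level
with the limit of the finite-quotient method.

\subsection{Hybrid Automata and Templates}

A {\em rectangle\/} is a product of intervals whose finite endpoints are
rational; each end may be open or closed.
A {\em flow\/} is a nonempty compact convex polyhedron given by rational
inequalities.
We write $P|K$ for the projection of a flow $P$ onto a set $K$ of coordinates.

\blk
{\bf Definition: Hybrid automaton}
A {\em hybrid automaton\/} with variables $x_1,\ldots,x_n$ has finitely many
{\em locations\/} and finitely many {\em jumps\/} between locations.
A location $v$ carries a flow $\flow(v)\subseteq\R^n$ and a bounded rectangle
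$\inv(v)$.
A jump carries two rectangles, its guard and its postcondition, and a set of
variables that it {\em keeps}; the other variables are {\em reset}.
The states are the pairs $(v,x)$ with $x\in\inv(v)$.
There is a transition from a state $(v,x)$ to a state $(v',x')$ if
\begin{enumerate}
\item
  $v'=v$ and $x'-x\in\Delta\cdot\flow(v)$ for some duration $\Delta\ge 0$; or
\item
  some jump from $v$ to $v'$ has $x$ in its guard and $x'$ in its
  postcondition, and $x$ and $x'$ agree on the variables that it keeps.
\end{enumerate}
The observables are the locations and their complements.
The automaton is {\em initialized\/} if $\flow(v)|K=\flow(v')|K$ for every
jump from $v$ to~$v'$, where $K$ is the set of variables that the jump keeps.
\qed

\blk
By convexity, the first clause says that some trajectory with derivative in
$\flow(v)$ leads from $x$ to $x'$ inside the invariant.
With finite unions of polyhedra as regions, a hybrid automaton is a symbolic
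transition system in the sense of~\cite{HMR}.
A template prescribes the dynamics of a class of automata, and leaves the
discrete control and the timers unrestricted.

\blk
{\bf Definition: Template}
A {\em template\/} $\T$ consists of a nonempty set of flows and a set of
{\em switches\/} $(\{P,P'\},K)$, where $P$ and $P'$ are flows of $\T$ in the
same space $\R^n$ and $K\subseteq\{1,\ldots,n\}$.
A {\em $\T$-automaton\/} has $n$ {\em plant variables\/} and $k$
{\em clocks}, for some $n$ and~$k$.
Each of its flows is $P\times\{1\}^k$ for a flow $P\subseteq\R^n$ of~$\T$.
If a jump changes $P$ to a different flow~$P'$, then either it keeps no plant
variable, or those that it keeps lie in $K$ for some switch $(\{P,P'\},K)$.
The template is {\em initialized\/} if $P|K=P'|K$ for all its switches.
\qed

\subsection{Three Kinds of Flows}

Let $P\subseteq\R^n$ be a flow, and let $h_P(w)=\max\{w\cdot p\mid p\in P\}$.
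The {\em range\/} of a variable is the projection of $P$ onto it.
The variable is {\em stoppable\/} if its range contains~$0$.
The two {\em directions\/} of $x_i$ are the $i$-th unit vector and its
negative.
The {\em speed\/} of a direction $d$ is $s_d=h_P(d)$; so a variable with range
$[l,u]$ has the speeds $u$ and~$-l$.
For a set $C$ of directions that have positive speeds and belong to different
variables, put
\[
  w_C\ =\ \sum_{d\in C}d/s_d .
\]
Two such directions $d$ and $d'$ {\em conflict\/} if
$h_P(w_{\{d,d'\}})\le 1$; that is, the fractions of full speed at which they
are used never add up to more than~$1$.
A {\em clique\/} is a nonempty set of directions of positive speed, any two of
which conflict.
If $d$ conflicts with~$d'$, then $d\cdot p\le 0$ at a point $p\in P$ with
$d'\cdot p=s_{d'}$.
Hence only stoppable variables have conflicts.

\blk
{\bf Definition: Singular, pausable, and time-shared flows}
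A flow $P$ is {\em singular\/} if it is a point.
It is {\em pausable\/} if it is a product of intervals, each of which is a
point or has $0$ as an endpoint.
It is {\em time-shared\/} if
\begin{enumerate}
\item
  whenever $d,d',d''$ belong to three different variables and $d'$ conflicts
  with both $d$ and~$d''$, then $d$ conflicts with~$d''$; and
\item
  $P=\{p\mid d\cdot p\le s_d\mbox{ for all directions $d$, and }
  w_C\cdot p\le 1\mbox{ for all cliques $C$}\}$. \qed
\end{enumerate}

\noindent
The time-shared flows without conflicts are the compact rectangles.
So singular flows are pausable, and pausable flows are time-shared.
All three kinds are closed under products, and in particular under adding
clocks.

\blk
{\bf Example: Shared resources}
The following flows are time-shared and, for $n\ge 2$, not rectangular:
\begin{itemize}
\item
  $\dot x_i\ge 0$ and $\sum_i\dot x_i\le 1$
  (tasks on one preemptive processor that may idle);
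\item
  $\dot x_i\ge -1$ and $\sum_i\max(\dot x_i,0)\le 1$
  (tanks with separate drains and a common pump);
\item
  $\sum_i|\dot x_i|\le 1$
  (axes driven by one motor).
\end{itemize}
The following flows, in which all derivatives lie in $[0,1]$, are not
time-shared:
\begin{itemize}
\item $\dot x+\dot y=1$ (a processor that may not idle);
\item $\dot x+\dot y+\dot z\le 2$ (three tasks on two processors);
\item $\dot x+\dot z\le 1$ and $\dot y+\dot z\le 1$
  (a task that needs two resources);
\item $\dot y\le\dot x$. \qed
\end{itemize}

\subsection{Background Definitions}

For $i=1,\ldots,5$, the class {\sf STS}$(i)$ of~\cite{HMR} consists of the
symbolic transition systems on which the $i$-th of the following equivalences
has finite index:
bisimilarity;
mutual simulation;
having the same finite and infinite traces of observables;
reaching the same observables in exactly $m$ steps, for all~$m$;
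reaching the same observables in at most $m$ steps, for all~$m$.
The associated logics are
the $\mu$-calculus~$L_1$;
its fragment $L_2$ built from observables, $\vee$, $\wedge$, $\EX$, $\mu$,
and~$\nu$;
the fragment $L_3$ of $L_2$ in which one argument of each conjunction is an
observable;
the fragment $L_4$ of $L_3$ without $\wedge$ and~$\nu$;
and the logic $L_5$ built from observables, $\vee$, and bounded and
unbounded~$\EF$.
The logic $L_1$ subsumes {\sc Ctl}, $L_2$ subsumes existential {\sc Ctl}, and
$L_3$ subsumes existential {\sc Ltl}.
All five express {\em reachability}, $\EF v$ for a location~$v$.
Model checking asks whether a given rational state satisfies a given formula.

\blk
{\bf Fact} (\cite{HMR}, Corollaries 1B--4B and Theorem 5B)
{\it
The classes increase with~$i$.
For each $i$ there is an algorithm that, given the region operations of a
system in {\sf STS}$(i)$, decides $L_i$ model checking on that system.
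}

\subsection{Mean Tests}\label{mean}

All our undecidability proofs use one reduction.
It needs only a one-sided comparison of a number with an average of two others.

\blk
{\bf Rounds and registers}
As in~\cite{HKPV}, we store numbers as phase shifts of clocks.
Fix a rational $\eta$ with $0<\eta<\frac12$.
A master clock divides time into {\em rounds\/} of length~12, and we measure
time from the start of the current round.
A {\em register\/} with value $\xi\in[0,1]$ is a clock that starts the round
at $1-\eta\xi$.
It is reset to $0$ when it reaches~$12$, and so it starts the next round with
the same value.
A guard on this clock can force a jump to occur exactly at time $j+\eta\xi$,
for any integer $0\le j\le 10$.
Thus an automaton can spend a round testing two registers for equality.
At the start of a round it can compare a register with a rational constant, or
give it an arbitrary new value.
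Assignments are combinations of these operations.
The plant variables will be reset to bounded sets at least once per round, and
we choose their invariants so large that they never matter.

\blk
{\bf Checkpoints}
A {\em checkpoint\/} is a location to which a formula is attached, and whose
invariant fixes the value of a clock, so that no time passes there.
Let $g$ be a rectangular condition on the plant variables, and let
$\tau=j+\eta\xi$ be a later time in the round.
We may add a jump that keeps all variables and leads from the checkpoint to a
new location $a$ with the same flow, and a jump from $a$ to a new location
$a'$ that is enabled at time $\tau$ if $g$ holds.
No other jumps leave $a$ or~$a'$.
At the checkpoint, the $L_2$-formula
\[
  \Can(g,\tau)\ =\ \EX(a\wedge\EF a')
\]
says that the plant can be steered so as to satisfy $g$ at time~$\tau$.

\blk
{\bf Definition: Mean test}
Consider a fragment of a $\T$-automaton that is entered at time~$0$ and left
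before time~$11$, with all plant variables reset on entry and exit.
It reads the master clock and three registers with values $\xi_1,\xi_2,\xi_3$,
and resets no clock.
A passage from entry to exit is {\em successful\/} if the formula of every
checkpoint holds when that checkpoint is visited.
The fragment is a {\em mean test\/} if there are a rational
$\lambda\in(0,1)$ and a relation ${\bowtie}\in\{\ge,\le\}$ such that a
successful passage exists
\[
  \mbox{if}\quad\xi_1=\lambda\xi_2+(1-\lambda)\xi_3,\qquad
  \mbox{and only if}\quad\xi_1\bowtie\lambda\xi_2+(1-\lambda)\xi_3 .
\]
The value of $\eta$ may be chosen to suit the fragment.
\qed

\blk
{\bf Lemma 0}
{\it
Suppose that $\T$ has a mean test.
If the test has no checkpoints, then reachability is undecidable for
$\T$-automata.
If its checkpoint formulas are conjunctions of $\Can$ formulas, then
existential {\sc Ctl} model checking is undecidable.
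If negated $\Can$ formulas occur as well, then {\sc Ctl} model checking is
undecidable.
}

\blk
{\bf Proof}
We reduce from Post's correspondence problem over $\{0,1\}$, following the
classical argument for probabilistic automata~\cite{Paz,GO}.
Assume that $\bowtie$ is~$\ge$; otherwise store $1-\xi$ in place of each
value~$\xi$.
After exchanging $\xi_2$ and $\xi_3$ if necessary, $\lambda\le\frac12$.
Let $M(\xi,\zeta)=\lambda\xi+(1-\lambda)\zeta$.
By guessing a register and running the test, an automaton evaluates $M$ in the
following sense: the exact result is possible, and no smaller result is.
Since $M$ is monotone, the same holds for nested applications of~$M$.

For $b\in\{0,1\}$ let
$f_b(\xi)=M(M(\xi,b),b)=\lambda^2\xi+(1-\lambda^2)b$.
The {\em code\/} of a word $b_1\ldots b_k$ is
$f_{b_k}(\cdots f_{b_1}(\frac12)\cdots)$.
The maps $f_0$ and $f_1$ are injective and send $[0,1]$ into $[0,\frac14]$ and
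$[\frac34,1]$, so different words have different codes.
Moreover $1-f_b(\xi)=f_{1-b}(1-\xi)$.

The automaton guesses a nonempty sequence of pairs of the given instance.
In four registers it evaluates $\alpha$, $1-\alpha$, $\beta$, and $1-\beta$,
where $\alpha$ and $\beta$ are the codes of the two concatenations.
It then evaluates
\[
  G(\xi,\zeta)\ =\ M(M(0,\xi),M(\zeta,0))\ =\ \lambda(1-\lambda)(\xi+\zeta)
\]
at $(\alpha,1-\beta)$ and at $(\beta,1-\alpha)$, and enters a location
$\mathit{done}$ if both results are at most $\lambda(1-\lambda)$.
If $\alpha=\beta$, exact evaluation leads to $\mathit{done}$.
If any evaluation leads to $\mathit{done}$, then $\alpha\le\beta$ and
$\beta\le\alpha$.
Hence the instance has a solution iff the initial state satisfies
$\exists(\mathit{ok}\;\mathcal{U}\,\mathit{done})$, where $\mathit{ok}$ is the
conjunction, over all checkpoints~$v$, of ``the location is not~$v$, or the
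formula of $v$ holds.''
Without checkpoints, this is a reachability question.
\qed

\subsection{Preview}

{\bf Main Theorem}
{\it
For every template $\T$ and every $i\in\{1,\ldots,5\}$, the following
statements are equivalent.
\begin{enumerate}
\item
  Every $\T$-automaton belongs to {\sf STS}$(i)$.
\item
  $L_i$ model checking is decidable for $\T$-automata.
\item
  $\T$ is initialized, and all its flows are singular (if $i=1$), pausable
  (if $i=2$), or time-shared (if $i\ge 3$).
\end{enumerate}
}

\noindent
Sections 1--3 construct the finite quotients.
Sections 1 and~2 also show that their logics become undecidable one level
higher.
Section~4 shows that reachability is undecidable outside the time-shared case,
and completes the proof.
Two arguments carry most of the weight.
In Section~3, a path of a time-shared automaton is turned into a set of
single-processor scheduling problems, whose feasibility depends only on
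differences between time stamps.
In Section~4, the absence of a mean test is shown to constrain the facets of a
flow so strongly that the flow must be time-shared.

\blk
{\bf Remark: Earlier work}
The finite quotient for singular flows is due to \cite{AD,ACH,Hen}.
Henzinger, Kopke, Puri, and Varaiya~\cite{HKPV} prove that initialized
rectangular automata are decidable.
They also prove undecidability for a variable with two slopes, for comparisons
between variables of different rates, and for a particular kind of coupled
flow.
For rectangular automata, similarity has finite index in dimension
two~\cite{HHK}, but bisimilarity in dimension two~\cite{Hen} and similarity in
dimension three~\cite{HK} can have infinite index.
Extensions of the guards and updates of timed automata, as opposed to their
flows, are studied in \cite{BD,BDFP,Three}.
The closest precedents for the time-shared class are suspension
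automata~\cite{MV} and task automata~\cite{FKPY}, which model preemption under
a scheduling policy by subtracting constants from clocks, and constant-rate
multi-mode systems~\cite{ATW}, which mix rate vectors freely but have no
guarded jumps or resets.
To our knowledge, the results on pausable and time-shared flows and the
necessity of the conditions in the Main Theorem are new.
\qed

\section{Class-1 Templates}

Singular flows give finite bisimilarity quotients.
We recall the construction in a form that Section~2 extends, and then show that
one variable that can pause makes {\sc Ctl} undecidable.

\subsection{Finite Characterization: Singular Flows}\label{regions}

Let $H$ be an initialized automaton with pausable flows.
At each location, divide each variable by the nonzero endpoint of its range, if
there is one.
A kept variable is divided by the same number on both sides of a jump, so the
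result is again a hybrid automaton.
Then multiply all variables and all durations by a common denominator.
Now all constants are integers, and every range is $\{0\}$, $\{1\}$,
or~$[0,1]$.
Call a variable {\em moving\/} at a location if its range is not~$\{0\}$.

A {\em cell\/} is a product of sets of the form $\{k\}$ or $(k,k+1)$ with
$k\in\Z$.
For valuations $x$ and $y$ at the same location, write $x\simeq y$ if they lie
in the same cell and the fractional parts of their moving variables are ordered
in the same way.
As invariants are bounded, $\simeq$ has finite index on the states.
It has two standard properties~\cite{AD}.
\begin{description}
\item[(R1)]
  If $x\simeq y$, then every jump from $x$ can be taken from $y$ with an
  equivalent result.
\item[(R2)]
  If $x\simeq y$ and $\Delta\ge 0$, then there is $\Delta'\ge 0$ such that
  adding $\Delta$ to the moving variables of~$x$, and $\Delta'$ to those
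  of~$y$, gives equivalent valuations.
\end{description}
If all flows are singular, these properties say that $\simeq$ is a
bisimulation.

\blk
{\bf Theorem 1A} (\cite{AD,ACH,Hen})
{\it
Every initialized automaton with singular flows belongs to {\sf STS1}.
}

\subsection{Undecidable Properties: Branching Time}

{\bf Theorem 1B}
{\it
If some flow of $\T$ is pausable but not singular, then {\sc Ctl} model
checking is undecidable for $\T$-automata.
}

\blk
{\bf Proof}
Under this flow, a rational multiple $X$ of some variable has range $[0,1]$.
At time $1+\eta\xi_2$, reset $X$ to any value in $[0,1]$ and enter a checkpoint
with the formula $\Can(X\ge\frac32,\,2+\eta\xi_1)$.
This formula holds iff $X\ge\frac12+\eta(\xi_2-\xi_1)$.
Keep $X$ until time $2+\eta\xi_1$, and enter a checkpoint with the formula
$\neg\Can(X>\frac32,\,3+\eta\xi_3)$.
This formula holds iff $X\le\frac12+\eta(\xi_1-\xi_3)$.
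Between the checkpoints $X$ cannot decrease, and it can stay constant.
So a successful passage exists iff $2\xi_1\ge\xi_2+\xi_3$, and Lemma~0 applies.
\qed

\section{Class-2 Templates}

Pausable flows give finite similarity quotients in every dimension.
The reason is that, within a cell, it never hurts a variable that can pause to
be further ahead.
A conflict, or a range with two distinct nonzero endpoints, makes existential
{\sc Ctl} undecidable.

\subsection{Finite Characterization: Pausable Flows}

{\bf Theorem 2A}
{\it
Every initialized automaton with pausable flows belongs to {\sf STS2}.
}

\blk
{\bf Proof}
Normalize the automaton as in Section~\ref{regions}, and call the variables
with range $[0,1]$ {\em slow}.
For states at the same location, write $x\sqsubseteq y$ if $x$ and $y$ lie in
the same cell, $x_i\le y_i$ for the slow variables, and $x_i=y_i$ for the
others.
(Orders of this kind are used for clocks in~\cite{BBLP}.)
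Let $\preceq$ be the transitive closure of the union of $\sqsubseteq$
and~$\simeq$.
We show that if $x\sqsubseteq y$ or $x\simeq y$, then each transition from $x$
to some $x'$ is matched by a transition from $y$ to some $y'$ with
$x'\preceq y'$.
It follows that $\preceq$ is a simulation.
As it contains the equivalence~$\simeq$, similarity has finite index.

Let $x\sqsubseteq y$.
A jump is matched by the same jump with the same reset values.
A flow of duration $\Delta$ is matched by a flow of the same duration with
$y'_i=\max(y_i,x'_i)$ for the slow variables.
If $y'_i\ne x'_i$, then $x_i\le x'_i<y_i$, so $x'_i$ and $y'_i$ lie in the
same cell.
In both cases $x'\sqsubseteq y'$.

Let $x\simeq y$.
Jumps are matched by (R1).
For a flow of duration~$\Delta$, let $\Delta'$ and $\bar x\simeq\bar y$ be the
duration and the two valuations given by (R2).
Choose $\eps>0$ so small that $1-\eps$ exceeds every fractional part in $x'$,
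$\bar x$, $y$, and~$\bar y$.
Define $\hat x$ and $y'$ by modifying $\bar x$ and $\bar y$ at each slow
variable for which $x'_i$ and $\bar x_i$ lie in different cells:
\[
  \hat x_i\ =\ y'_i\ =\
  \begin{cases}
    x'_i & \mbox{if $x'_i$ is an integer},\\
    \lceil x'_i\rceil-\eps & \mbox{otherwise}.
  \end{cases}
\]
Since $x_i\le x'_i\le\bar x_i$, and since $y_i$ and $\bar y_i$ lie in the cells
of $x_i$ and~$\bar x_i$, we have $y_i\le y'_i\le\bar y_i$.
The valuations $x'$, $\hat x$, and $y'$ lie in one cell, and so all of them
satisfy the invariant.
Hence $y$ flows to $y'$ in time~$\Delta'$.
Each modified variable has fractional part $0$ in both $\hat x$ and~$y'$, or
the largest fractional part $1-\eps$ in both.
Therefore $x'\sqsubseteq\hat x\simeq y'$.
\qed

\subsection{Undecidable Properties: Negation-free Branching Time}

{\bf Theorem 2B}
{\it
If some flow of $\T$ is time-shared but not pausable, then existential
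{\sc Ctl} model checking is undecidable for $\T$-automata.
}

\blk
{\bf Proof}
The flow has a variable $x$ with range $[l,u]$, where $l<u$ and $l,u\ne 0$, or
it has a conflict.
In each case we give a mean test and apply Lemma~0.

In the first case, let $\xi,\zeta,\rho$ be three register values.
At time $1+\eta\xi$, reset $x$ to any value of magnitude at most $|l|+|u|$, and
enter a checkpoint with the formula
\[
  \Can(x\ge u,\,2+\eta\zeta)\ \wedge\ \Can(x\le l,\,2+\eta\rho).
\]
The formula holds iff $-u\eta(\zeta-\xi)\le x\le-l\eta(\rho-\xi)$.
So a successful passage exists iff $u\zeta-l\rho+(l-u)\xi\ge 0$.
The three coefficients are nonzero and have sum~$0$.
One of them therefore differs in sign from the other two, and the inequality
compares its register with a weighted mean of the other two.

In the second case, let $d$ and $d'$ conflict, and let $X=d\cdot x/s_d$ and
$Y=d'\cdot x/s_{d'}$.
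Reset $X$ and $Y$ to $0$ at time $\eta\xi_2$.
At time $1+\eta\xi_3$, enter a checkpoint with the formula
\[
  \textstyle
  \Can(X\ge\frac32,\,2+\eta\xi_1)\ \wedge\ \Can(Y\ge\frac32,\,2+\eta\xi_1).
\]
The formula holds iff both $X$ and $Y$ are at least
$\frac12+\eta(\xi_3-\xi_1)$.
On arrival, $X+Y\le 1+\eta(\xi_3-\xi_2)$.
Equality with $X=Y$ is possible, because a time-shared flow allows
$\dot X=\dot Y=\frac12$.
So a successful passage exists iff $2\xi_1\ge\xi_2+\xi_3$.
\qed

\blk
In particular, existential and universal {\sc Ctl} are undecidable for
initialized rectangular automata that have, besides clocks, a single variable
with $\dot x\in[1,2]$.

\section{Class-3 Templates}

Time-shared flows give finite trace-equivalence quotients.
Their variables interact, and the sets of reachable values are bounded by
hyperplanes that involve many variables.
We therefore eliminate the values and study the times at which a path can be
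taken.
Throughout this section, $H$ is an initialized automaton with $n$ variables and
time-shared flows.
After scaling, all constants in its rectangles are integers.

\subsection{Finite Characterization: Time-shared Flows}

{\bf Definition: Course}
A {\em course\/} consists of locations $v_0,\ldots,v_m$, nonempty bounded
rectangles $R_0,\ldots,R_m$, and {\em steps\/} $1,\ldots,m$.
Step $e$ leads from position $e-1$ to position~$e$.
It is either a jump of $H$ from $v_{e-1}$ to~$v_e$, or a flow step, which has
$v_{e-1}=v_e$ and keeps all variables.
A {\em timing\/} is a sequence $t_0\le\cdots\le t_m$ in which
$\Delta_e=t_e-t_{e-1}$ is $0$ for every jump~$e$.
A {\em realization\/} of the timing is a sequence of points $x^j\in R_j$ such
that $x^e-x^{e-1}\in\Delta_e\cdot\flow(v_e)$ at flow steps, and the kept
variables do not change at jumps.
\qed

\blk
If the rectangles incorporate the invariants, guards, and postconditions, then
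the realizations are the runs of $H$ along the given steps.
Fix a course whose rectangles are closed.
A {\em lifetime\/} of a variable is a maximal interval of positions over which
it is kept.
Speeds and conflicts are determined by projections onto one and two variables,
and $H$ is initialized.
So the speeds of a variable are constant during a lifetime, and a step that
keeps two variables does not change the conflicts between them.

\blk
{\bf Jobs}
For each variable, choose finitely many {\em cut points\/} that include the
endpoints of its intervals in $R_0,\ldots,R_m$.
A {\em band\/} is an open interval between consecutive cut points.
At position~$j$, a band is {\em full\/} if it lies below the variable's
interval in~$R_j$, and {\em empty\/} if it lies above; in both cases it is
{\em forced}.
Consider a lifetime in which the variable is stoppable.
Suppose that a band is forced at positions $j<k$ of this lifetime, and at no
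position in between.
If it is empty at $j$ and full at~$k$, we obtain a {\em job\/} in the upward
direction of the variable.
If it is full at $j$ and empty at~$k$, we obtain a job in the downward
direction.
The job is {\em open\/} at the steps $j+1,\ldots,k$, which form its
{\em window}.
If its direction $d$ has positive speed, its {\em size\/} is the length of the
band divided by~$s_d$.

All jobs of one variable that are open at one step have the same direction.
To see this, suppose that an upward job of a band~$B$, with end positions
$j<k$, and a downward job of a band~$B'$, with end positions $j'<k'$, are open
at a common step.
Then $B\ne B'$, because the windows of one band are disjoint.
If $B$ lies below~$B'$, then $B$ is full at~$j'$, which gives $j'<j$, and $B'$
is empty at~$j$, which gives $j<j'$.
If $B$ lies above~$B'$, then $B'$ is full at~$k$, which gives $k'<k$, and $B$
is empty at~$k'$, which gives $k<k'$.
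Both cases are impossible.

\blk
{\bf Machines}
Suppose that all jobs have directions of positive speed.
By the preceding observation, distinct directions with jobs open at step $e$
belong to distinct variables.
By the first condition on time-shared flows, ``equal or in conflict'' is an
equivalence relation on these directions.
Its classes, which are cliques, are the {\em slots\/} of step~$e$.
Link a slot of step $e$ to a slot of step $e+1$ if some job is open at both
steps and has its direction in both slots.
Two jobs that are open at both steps share a slot at $e$ iff they share a slot
at $e+1$.
Hence each slot has at most one link forward and at most one link backward.
A maximal chain of linked slots is a {\em machine}.
Each job stays on one machine throughout its window.

\blk
{\bf Lemma 3A}
{\it
A timing of a course with closed rectangles has a realization iff the following
conditions hold.
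\begin{enumerate}
\item
  For all positions $j<k$ in a lifetime of a variable that is not stoppable,
  and both directions $d$ of this variable,
  \[
    \min_{y\in R_k}d\cdot y-\max_{y\in R_j}d\cdot y\ \le\ s_d\,(t_k-t_j).
  \]
\item
  The direction of every job has positive speed.
\item
  For every machine and all $j<k$, the jobs of the machine whose windows lie
  within $\{j+1,\ldots,k\}$ have total size at most $t_k-t_j$.
\end{enumerate}
}

\blk
{\bf Proof}
A variable that is not stoppable has no conflicts, so each such lifetime can be
treated alone.
Let $[l,u]$ be the range, and let $I_j$ be the variable's interval in~$R_j$.
Adding an interval distributes over a nonempty intersection of intervals.
By induction, if the earlier positions can be passed, then the values
attainable at position $k$ form the set
$\bigcap_{j\le k}(I_j+(t_k-t_j)[l,u])$, where $j$ ranges over the lifetime, and
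the terms with $j<k$ have a common point.
This set is nonempty iff $I_k$ meets each of these terms, which is condition~1.

We turn to the stoppable variables.
Given a realization, let the {\em content\/} of a band be the length of the
part of the band that lies below the value of its variable.
In one step, all contents of a variable move in the same direction, and their
changes add up to the change of the variable.
During the window of a job, the content of its band moves by the whole length
of the band.
This gives condition~2.
At each step of the window, credit the job with the positive part of the change
of content in its direction~$d$, divided by~$s_d$.
The credits of a job add up to at least its size.
A band has at most one open job, so the credits given in a slot $C$ of step $e$
add up to at most
\[
  \sum_{d\in C}\max\bigl(0,\,d\cdot(x^e-x^{e-1})\bigr)/s_d\ \le\ \Delta_e .
\]
The inequality holds because nonempty subsets of cliques are cliques.
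Summing over the steps gives condition~3.

Conversely, assume conditions 2 and~3.
Then the size of each job can be distributed over the steps of its window so
that each slot of each step $e$ receives at most $\Delta_e$ in total.
This is Horn's criterion for preemptive scheduling~\cite{Horn}.
It follows from the max-flow min-cut theorem, because the union of the windows
of any set of jobs splits into maximal intervals, and condition~3 applies to
each of these.

We now define contents from the schedule.
A full band has content equal to its length, and an empty band has content~$0$.
At a step in the window of a job, the content moves in the direction $d$ of the
job by $s_d$ times the amount scheduled.
At all other steps of the lifetime it stays constant.
A band that is never forced during a lifetime has content $0$ throughout.
Let the value of the variable be its lowest cut point plus the sum of its
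contents.
The bands need not be filled from the bottom up.
Nevertheless the value lies in the prescribed interval at every position,
because all bands below that interval are full and all bands above it are
empty.

It remains to check the flows.
If $\Delta_e=0$, no kept variable moves.
Otherwise let $p=(x^e-x^{e-1})/\Delta_e$.
For a direction $d$ of a stoppable variable, $d\cdot p\le 0$ unless $d$ lies in
a slot of step~$e$.
For each slot~$C$, the numbers $d\cdot p/s_d$ with $d\in C$ are nonnegative and
have sum at most~$1$.
A clique meets at most one slot.
Hence $p$ satisfies all inequalities in the definition of a time-shared flow.
\qed

\blk
Choose an integer $N\ge 1$ such that $N/s$ is an integer for every nonzero
speed $s$ of~$H$.
A {\em basic constraint\/} has the form $f(x)\le c$ or $f(x)<c$, where
$c\in\frac1N\Z$ and each coefficient of the linear form $f$ is a sum of at most
two numbers $\pm1/s$, with $s$ a nonzero speed of~$H$.
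There are finitely many such forms.
So on a bounded set there are only finitely many inequivalent basic
constraints.

\blk
{\bf Lemma 3B}
{\it
Consider a course whose rectangles, not necessarily closed, have integer
endpoints, and in which $R_0$ is a cell.
The points of $R_0$ at which a realization of some timing starts are defined,
within~$R_0$, by a conjunction of $O(n^2)$ basic constraints.
}

\blk
{\bf Proof}
Let $x\in R_0$.
Replace $R_0$ by $\{x\}$, and replace each open end in $R_1,\ldots,R_m$ by a
closed end moved inward by~$\eps$.
A realization of the original course starts at $x$ iff the new course has a
realization for all sufficiently small $\eps>0$.
As cut points of the $i$-th variable take $x_i$ and the numbers $k$ and
$k\pm\eps$, for all integers $k$ in a sufficiently large range.
For small~$\eps$, the order of the cut points depends only on the cell~$R_0$.
The same is then true of the jobs, their windows, the machines, and
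condition~2 of Lemma~3A.

The sizes of jobs depend on $x$ as follows.
If $x_i$ is an integer, it is fixed by the cell.
Otherwise $x_i$ splits an interval $(k+\eps,k+1-\eps)$ into two bands, which
are forced alike at all positions except~$0$.
Their jobs come in pairs with the same direction $d$ and the same window, and
the sizes in a pair add up to $(1-2\eps)/s_d$.
There is at most one exception: a job whose window starts with step~$1$, and
whose size is $(k'-\eps-d\cdot x)/s_d$ for an integer~$k'$.

By Lemma~3A, the timings that have a realization are therefore the solutions of
a system of constraints
\[
  t_j-t_k\ \le\ f(x)+c+c'\eps ,
\]
where $c\in\frac1N\Z$, and $f$, $c$, $c'$ do not depend on $x$ or~$\eps$.
(In condition~1, both speeds are nonzero.)
The linear form $f$ is zero unless $j=0$ or $k=0$, and each of its coefficients
is $0$ or $\pm1/s$.
At most $2n$ nonzero forms occur.
Indeed, a variable that is not stoppable contributes two.
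On each machine, the set of exceptional jobs counted by condition~3 for $j=0$
grows with~$k$, and each stoppable variable has at most one exceptional job.

A system of difference constraints is solvable iff the right-hand sides along
every simple cycle have a nonnegative sum.
A simple cycle contains at most two constraints that mention~$t_0$.
So each cycle yields a condition $f(x)+f'(x)+c+c'\eps\ge 0$ with
$c\in\frac1N\Z$.
This holds for all small $\eps$ iff $f(x)+f'(x)+c\ge 0$, in case $c'\ge 0$, and
iff $f(x)+f'(x)+c>0$, in case $c'<0$.
These are basic constraints, and for each pair $f,f'$ only the strongest is
needed.
\qed

\blk
{\bf Theorem 3A}
{\it
Every initialized automaton with time-shared flows belongs to {\sf STS3}.
}

\blk
{\bf Proof}
Identify two states if they have the same location, lie in the same cell, and
satisfy the same basic constraints.
This equivalence has finite index.
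By Lemma~3B, equivalent states have the same finite traces.

Now let $p_0p_1\ldots$ be an infinite sequence of observables, and let
$Q_{j,k}$ be the set of states that have the trace $p_j\ldots p_k$.
These sets are unions of equivalence classes and decrease with~$k$.
So for each $j$ they are eventually equal to some set~$Q_j$, and every state in
$Q_j$ has a successor in~$Q_{j+1}$.
Hence a state has the infinite trace iff it has all its finite prefixes.
\qed

\subsection{Symbolic State-space Exploration: Polynomial Space}

By Theorem~3A, the symbolic procedures of~\cite{HMR} for linear-time properties
terminate on $H$ without any change.
For reachability, time sharing does not raise the complexity above that of
timed automata, and the bound on the invariants can be dropped.

\blk
{\bf Theorem 3B}
{\it
Reachability is {\sc Pspace}-complete for initialized automata with time-shared
flows, whether or not the invariants are required to be bounded.
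}

\blk
{\bf Proof}
First let the invariants be bounded.
Call a set of states {\em simple\/} if it is given by a location, a cell, and
$O(n^2)$ basic constraints.
Simple sets have descriptions of polynomial size.
Guess, one after another, simple sets $Z_0,Z_1,\ldots,Z_m$.
Check that $Z_0$ contains the initial state, that $Z_m$ has the target
location, and that every state of $Z_j$ has a successor in~$Z_{j+1}$.
The last condition is a $\forall\exists$ sentence of linear real arithmetic,
and can be decided in polynomial space~\cite{Sontag}.
If the checks succeed, the target is reachable.
Conversely, given a run to the target, form the course whose rectangles are the
cells that the run visits.
Let $Z_j$ be the set of states from which the part of this course that begins
at position $j$ can be realized.
These sets are simple by Lemma~3B, and they pass the checks.

Unbounded invariants reduce to bounded ones.
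Let $b$ exceed the magnitudes of all constants and initial values, so that no
rectangle of the automaton distinguishes two values that are both at least~$b$,
or both at most~$-b$.
A stoppable variable can be truncated to $[-b,b]$, because a time-shared flow
is closed under moving a stoppable coordinate towards~$0$.
Any other variable is strictly monotone during its lifetime, say increasing.
We confine it to $[-b-1,b+1]$ by adding self-loop jumps that set it back from
$b+1$ to~$b$, and from $-b$ to $-b-1$.
To recover a run of the original automaton, undo a jump of the first kind by
adding $1$ to the later values in the lifetime, and a jump of the second kind
by subtracting $1$ from the earlier ones.

Hardness holds already for timed automata~\cite{AD}.
\qed

\section{General Templates}

It remains to show that every template not covered by Section~3 has a mean test
without checkpoints.
We derive such tests from the facets of a flow, and then determine the flows
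for which this is impossible.

\subsection{Undecidable Properties: Reachability}

{\bf Definition: Rigid vectors and mixtures}
The {\em support\/} $\supp(w)$ of a vector $w$ is the set of its nonzero
coordinates.
A rational vector $w\ne 0$ is {\em rigid\/} for a flow $P$ if the face
$\{p\in P\mid w\cdot p=h_P(w)\}$, projected onto $\supp(w)$, has dimension
$|\supp(w)|-1$.
A vector $u$ is a {\em mixture\/} of $w$ and $w'$ if $u_j\in\{0,w_j,w'_j\}$ for
all~$j$, and $u_i=w_i=w'_i\ne 0$ for some~$i$, called the {\em pivot}.
\qed

\blk
{\bf Lemma 4A}
{\it
Every flow $P$ is the solution set of the inequalities $w\cdot p\le h_P(w)$
with $w$ rigid.
}

\blk
{\bf Proof}
Let $B$ be a maximal set of coordinates such that $P|B$ has full dimension.
The facet normals of $P|B$, padded with zeros, are rigid.
On~$P$, each coordinate $j\notin B$ is an affine function of the coordinates
in~$B$.
Write this relation as $w\cdot p=c$, with support $S\cup\{j\}$ and
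$S\subseteq B$.
The projection of $P$ onto this support has dimension~$|S|$, so $w$ and $-w$
are rigid.
The facets and the relations together define~$P$.
\qed

\blk
{\bf Lemma 4B}
{\it
The template $\T$ has a mean test without checkpoints in each of the following
cases.
\begin{enumerate}
\item
  For some flow $P$ of~$\T$, there are rigid vectors $w,w'$ and a mixture $u$
  of them with $h_P(u)\ne h_P(w)$.
\item
  For some switch $(\{P,P'\},K)$ of~$\T$, there is a vector $w$ that is rigid
  for~$P$, with $\supp(w)\subseteq K$ and $h_{P'}(w)\ne h_P(w)$.
\end{enumerate}
}

\blk
{\bf Proof}
The test has nine phases.
Phase $e$ has a flow $P_e$ and a weight vector~$w^e$.
In case~1, all flows are~$P$, the weights are
\[
  w,\ u,\ w',\ u,\ w,\ u,\ w',\ u,\ w,
\]
and $i$ is the pivot.
In case~2, all weights are~$w$, the flow is $P$ in the odd phases and $P'$ in
the even phases, and $i$ is any coordinate in $\supp(w)$.
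Let $h_e=h_{P_e}(w^e)$.
In both cases, $w^e$ is rigid for $P_e$ when $e$ is odd, and there are numbers
$a\ne b$ with $h_1=h_5=h_9=a$ and $h_2=h_4=h_6=h_8=b$.

Phase $e$ lasts from time $t_{e-1}$ to time~$t_e$, where
\[
  t_1=1+\eta\xi_1,\qquad t_4=4+\eta\xi_2,\qquad
  t_5=5+\eta\xi_1,\qquad t_8=8+\eta\xi_3,
\]
and $t_e=e$ otherwise.
The durations $\Delta_e=t_e-t_{e-1}$ satisfy
\begin{equation}\label{balance}
  \sum_e h_e\Delta_e-\sum_e h_e\ =\ \eta\,(a-b)\,(2\xi_1-\xi_2-\xi_3).
\end{equation}

For each plant variable~$x_j$, we divide the phases $e$ with $w^e_j\ne 0$ into
{\em segments}.
These are intervals of phases on which $w^e_j$ is constant.
The variable $x_i$ has a single segment, which consists of all nine phases.
For $j\ne i$, each odd phase with $w^e_j\ne 0$ has a segment of its own, and
each even phase with $w^e_j\ne 0$ joins the segment of a neighboring phase with
the same $j$-th weight.
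Such a neighbor exists in both cases.

Choose rational points $p^e\in P_e$ with $w^e\cdot p^e=h_e$.
For odd~$e$, choose $p^e$ so that its projection onto $\supp(w^e)$ lies in the
relative interior of the projected face.
For each segment $S$ of a variable~$x_j$, the test resets $x_j$ to $0$ at the
start of~$S$, keeps it inside~$S$, and requires $x_j=\sum_{e\in S}p^e_j$ at the
end of~$S$.
At all other jumps, $x_j$ is reset to $0$ without a guard.
In case~2 only variables in $K$ are kept, so the test is a fragment of a
$\T$-automaton.

Suppose that a passage exists, and let $q^e\in\Delta_eP_e$ be its displacement
in phase~$e$.
Adding up the guards, each multiplied by the weight of its segment, gives
\begin{equation}\label{guards}
  \sum_e w^e\cdot q^e\ =\ \sum_e w^e\cdot p^e\ =\ \sum_e h_e .
\end{equation}
Since $w^e\cdot q^e\le h_e\Delta_e$, equation~(\ref{balance}) yields
$(a-b)(2\xi_1-\xi_2-\xi_3)\ge 0$.

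Conversely, suppose that $2\xi_1=\xi_2+\xi_3$.
For even~$e$, take $q^e=\Delta_ep^e$.
For odd~$e$, determine the coordinates $j\in\supp(w^e)\setminus\{i\}$ of $q^e$
from the guards; this is possible because each of their segments contains
exactly one odd phase.
Then determine $q^e_i$ from $w^e\cdot q^e=h_e\Delta_e$.
On $\supp(w^e)$, the vector $q^e/\Delta_e$ lies in the hyperplane of the
projected face, and differs from $p^e$ by $O(\eta)$.
By rigidity, the projected face contains a neighborhood of the projection of
$p^e$ in this hyperplane.
So if $\eta$ is small enough, independently of the register values, then $q^e$
extends to a vector in $\Delta_eP_e$.
All guards of variables other than $x_i$ hold by construction.
By~(\ref{balance}), $\sum_ew^e\cdot q^e=\sum_eh_e\Delta_e=\sum_eh_e$, so
(\ref{guards}) holds.
As the weight of $x_i$ is not zero, the remaining guard holds too.
We have a mean test with $\lambda=\frac12$.
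\qed

\blk
{\bf Lemma 4C}
{\it
Let $P$ be a flow such that $h_P(u)=h_P(w)$ whenever $u$ is a mixture of rigid
vectors $w$ and~$w'$.
Then $P$ is time-shared.
}

\blk
{\bf Proof}
Write $h$ for~$h_P$.
We establish three claims.

\smallskip\noindent
(a)~{\em
Every rigid $w$ with $|\supp(w)|\ge 2$ is a positive multiple of $w_C$ for a
clique~$C$, and $h(w_{C'})=1$ for all nonempty $C'\subseteq C$.}
For a nonempty set $S\subseteq\supp(w)$, the vector $w^S$ that agrees with $w$
on $S$ and is zero elsewhere is a mixture of $w$ and~$w$.
So $h(w^S)=h(w)$.
Splitting the support into two parts gives $h(w)\le 2h(w)$, that is,
$h(w)\ge 0$.
If $h(w)=0$, then each term $w_jp_j$ is at most $0$ on~$P$.
All terms then vanish on the face of~$w$, which contradicts rigidity.
So we may scale $w$ to have $h(w)=1$.
Taking $S=\{j\}$ shows that the $j$-th component of $w$ is $d/s_d$ for a
direction $d$ of positive speed.
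Taking $|S|=2$ shows that these directions conflict pairwise.

\smallskip\noindent
(b)~{\em
If $p\in P$ and $x_j$ is stoppable, then replacing $p_j$ by $0$ gives a point
of~$P$.}
By Lemma~4A it suffices to check the rigid inequalities.
Those in one variable hold because $0$ lies in the range of~$x_j$.
The others hold by the second part of~(a).

\smallskip\noindent
(c)~{\em
If $C$ is a clique with $|C|\ge 2$ and $h(w_C)\le 1$, then $w_C$ is rigid and
$h(w_C)=1$.}
The variables of $C$ are stoppable.
For each $d\in C$, take a point $p\in P$ with $d\cdot p=s_d$, and use~(b) to
set the other variables of $C$ to~$0$.
This gives $|C|$ points of $P$ with $w_C\cdot p=1$, whose projections onto the
support are affinely independent.

\smallskip
Now let $d'$ conflict with $d$ and~$d''$, where the three variables differ.
By~(c), $w_{\{d,d'\}}$ and $w_{\{d',d''\}}$ are rigid.
The vector $w_{\{d,d',d''\}}$ is a mixture of them, so $h(w_{\{d,d',d''\}})=1$.
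Applying~(b) to the variable of $d'$ gives $h(w_{\{d,d''\}})\le 1$.
This is the first condition on time-shared flows.

Next, $h(w_C)\le 1$ for every clique~$C$.
For $|C|\le 2$ this holds by definition.
For $|C|\ge 3$, take two different members $d,d'$ of~$C$.
By induction and~(c), the vectors $w_{C\setminus\{d\}}$ and
$w_{C\setminus\{d'\}}$ are rigid with value~$1$, and $w_C$ is a mixture of
them.
Thus $P$ satisfies all inequalities of the second condition.
By~(a), these include all rigid inequalities up to scaling, and so they define
$P$ by Lemma~4A.
\qed

\blk
{\bf Theorem 4}
{\it
If $\T$ is not initialized, or has a flow that is not time-shared, then
reachability is undecidable for $\T$-automata.
}

\blk
{\bf Proof}
If a flow is not time-shared, then case~1 of Lemma~4B applies, by Lemma~4C.
If $\T$ is not initialized, then for some switch, with $P$ and $P'$ suitably
named, $P'|K$ is not contained in $P|K$.
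By Lemma~4A, some vector $w$ that is rigid for $P|K$ has
$h_{P'|K}(w)>h_{P|K}(w)$.
Padded with zeros, $w$ is rigid for~$P$, and case~2 of Lemma~4B applies.
In both cases the claim follows from Lemma~0.
\qed

\subsection{The Classification}

{\bf Proof of the Main Theorem}
(3 $\Rightarrow$ 1)
The automata of an initialized template are initialized, and adding clocks
preserves each of the three kinds of flows.
Apply Theorems 1A, 2A, and~3A, and the inclusions between the classes.

\blk
(1 $\Rightarrow$ 2)
This is the fact quoted from~\cite{HMR}.

\blk
(2 $\Rightarrow$ 3)
Every $L_i$ expresses reachability.
By Theorem~4, $\T$ is initialized and its flows are time-shared.
If $i\le 2$, the flows are pausable by Theorem~2B.
If $i=1$, they are singular by Theorem~1B.
\qed

\blk
Thus there is a largest class of flows with decidable reachability, and it
properly contains the compact rectangles.
No template separates {\sf STS3} from {\sf STS4} or {\sf STS5}: if reachability
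is decidable for a template, then so is all of {\sc Ltl}.
For a finite template, linear programming determines which case applies.

\blk
{\bf Remark: Scope}
The classification concerns compact flows, rectangular jumps, and switches that
may be taken in both directions.
It does not cover unbounded or nonclosed flows, or one-way switches.
The reductions use a fixed number of clocks, independent of the template, but
they do need these clocks.
Classes defined by a small bound on the total dimension, such as the
two-dimensional rectangular automata of~\cite{HHK}, can have finite quotients
for other reasons.
\qed\end{document}
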